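\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ExtLS}{\operatorname{Ext}_{\mathrm{LS}}}
\newcommand{\Proj}{\operatorname{Proj}\nolimits}
\newcommand{\ind}{\operatorname{ind}\nolimits}
\newcommand{\colim}{\operatorname{colim}\nolimits}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Higher extensions and splitting for PLS-spaces]{Higher extensions and splitting in the exact category of PLS-spaces}
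\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46M18; Secondary 18G15, 46A13, 46A45}
\keywords{maximal exact structure, PLS-space, Yoneda Ext, splitting theory}

\begin{abstract}
For the maximal exact structure on PLS-spaces we prove that $\Ext^k(E,X)=0$ for all $k\geqslant2$ whenever $X$ is ultrabornological and one of the two spaces is a PLN-space. For ultrabornological K\"othe PLS-spaces we characterize $\Ext^1(E,X)=0$ by two inequalities between their matrices. Examples show that the first result needs ultrabornologicity and that the second needs the K\"othe structure. We also show that the category does not have enough injectives.
\end{abstract}

\maketitle

\section{Introduction}

Two theorems are basic for the splitting theory of Fr\'echet spaces. Palamodov \cite{Palamodov} proved that $\Ext^k(E,X)$ vanishes for $k\geqslant2$ if one of the spaces is nuclear. Krone, Vogt \cite{KroneVogt} characterized the vanishing of $\Ext^1(E,X)$ for K\"othe spaces by an inequality between their matrices; see Vogt \cite{VogtExt} and Frerick, Wengenroth \cite{FW} for the further development. However, the space $\mathcal{D}'(\Omega)$ of distributions, the space $\mathcal{A}(\Omega)$ of real analytic functions and Schwartz's space $\mathcal{O}_M$ are not metrizable. They are PLS-spaces, i.e., countable projective limits of duals of Fr\'echet--Schwartz spaces. In fact they are ultrabornological and their steps can be taken nuclear; we refer to the survey of Doma\'nski \cite{DomanskiSurvey}.

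The category of PLS-spaces has kernels and cokernels but is not semi-abelian. By the theorem of Sieg, Wegner \cite{SW} it nevertheless has a maximal exact structure, and providing one for such categories was a stated aim of their article. Sieg \cite{Sieg} showed that this structure consists of the topologically exact sequences and introduced the Yoneda groups $\Ext^k$; see also Dierolf, Sieg \cite{DS}. This raises the question whether the two theorems above have counterparts for PLS-spaces.

The answers known to us concern special pairs. Following Doma\'nski, Vogt \cite{DV1,DV2}, Wengenroth \cite{WengenrothSplitting} proved $\Ext^1(E,X)=0$ for closed subspaces $E$ and complete quotients $X$ of $\mathcal{D}'(\Omega)$. Sieg \cite{Sieg} extended this to all degrees and gave sufficient conditions for the vanishing of the higher groups. Bonet, Doma\'nski \cite{BD1,BD2} characterized splitting, under nuclearity or K\"othe assumptions, when $E$ is a Fr\'echet space or the dual of one. For two sequence spaces of PLS-type there are sufficient conditions due to Kunkle \cite{Kunkle} and Debrouwere, Neyt \cite{DN}. These start from the assumption that the steps of the two spaces split.

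In this article we prove counterparts of both theorems. By \ref{main}, the groups $\Ext^k(E,X)$, $k\geqslant2$, vanish whenever $X$ is ultrabornological and one of the spaces has nuclear steps. No condition relating $E$ to $X$ is needed. The key observation is that the groups $\Ext^1(E,X_n)$ formed with the steps of $X$ always satisfy the Mittag-Leffler condition. It follows that a form of stepwise splitting is necessary for splitting, and that splitting passes to closed subspaces of $E$ and complete quotients of $X$. The necessity statement enables us to solve the splitting problem for all pairs of ultrabornological K\"othe PLS-spaces in \ref{koethe}.

Section \ref{examples} contains applications and shows the limits of both theorems. There is a PLN-space $X$ with $\Ext^2(X,X)\neq0$, and no norm inequality of the usual kind characterizes splitting for general ultrabornological spaces. Finally we answer a question of Lawson, Wegner \cite{LW} by showing that there are not enough injective PLS-spaces.

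\section{Notation and Preparatory Results}

We use the books of Meise, Vogt \cite{MV} and Wengenroth \cite{Wengenroth} for locally convex spaces and projective spectra, and B\"uhler \cite{Buehler} for exact categories. An \emph{LS-space} is the inductive limit of a sequence of Banach spaces, its \emph{steps}, with compact inclusions. An \emph{LN-space} is a nuclear LS-space. Both classes are stable under closed subspaces, Hausdorff quotients and countable direct sums. A \emph{PLS-space} (\emph{PLN-space}) is the projective limit $X=\Proj X_n$ of a sequence of LS-spaces (LN-spaces). We always take the spectrum to be \emph{reduced}, i.e., each $\rho_n\colon X\to X_n$ has dense range, and we write $\rho$ for all linking maps. The steps of $X_n$ are $X_{n,i}$, with unit balls $B_{n,i}$.

Operators are linear and continuous, and \emph{exact} means topologically exact for sequences of locally convex spaces. We write $\Ext^k$ and $\ExtLS^k$ for the Yoneda groups of the exact categories of PLS-spaces and of LS-spaces. They have long exact sequences in both variables.

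For a spectrum $(A_n)$ of vector spaces, $\Proj A_n$ and $\Proj^1A_n$ are the kernel and the cokernel of
\[
\Psi\colon\textstyle\prod_nA_n\to\prod_nA_n,\qquad(x_n)_n\mapsto(x_n-\rho x_{n+1})_n .
\]
We call the elements of $\prod_nA_n$ \emph{cocycles} and those in the range of $\Psi$ \emph{coboundaries}. The functor $\Proj^1$ is right exact. The spectrum is \emph{null} if for each $n$ some map $A_{n'}\to A_n$ is zero. It is \emph{Mittag-Leffler} if for each $n$ the ranges of the maps $A_{n'}\to A_n$ are eventually constant. In the latter case $\Proj^1A_n=0$, and $\Proj A_n=0$ holds only if the spectrum is null.

The following facts are due to Palamodov, Retakh, Vogt and Wengenroth, see \cite[sections 3.2 and 3.3]{Wengenroth}.

\begin{lemma}\label{known}
Let $X=\Proj X_n$ be a PLS-space.
\begin{itemize}
\item[(a)] Every operator from $X$ to an LS-space factors through some $\rho_n$.
\item[(b)] If $0\to X_n\to Y_n\to Z_n\to0$ is an exact sequence of spectra of LS-spaces, then $X\to\Proj Y_n$ is a topological embedding and $\Proj Y_n\to\Proj Z_n$ is open onto its range.
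\item[(c)] $X$ is ultrabornological if and only if $\Proj^1X_n=0$. In this case $\Psi$ is open, and for each $n$ there are $n^*\geqslant n$ and $i^*=i^*(n)$ such that $\rho(X_{n^*})\subseteq X_{n,i^*}+\rho_n(X)$.
\end{itemize}
\end{lemma}

In the situation of (c), apply Grothendieck's factorization theorem to the Banach spaces $X_{n,i^*}+\rho(X_{n'',i''})$, $i''\in\N$. This gives
\begin{equation}\label{retakh}
\forall\,n''\geqslant n,\ i'\ \ \exists\,i'',C\colon\quad\rho(B_{n^*,i'})\subseteq C\bigl(B_{n,i^*}+\rho(B_{n'',i''})\bigr).
\end{equation}

\begin{definition}\label{def}
(a) A \emph{K\"othe PLS-matrix} is a family $a$ of functions $a_{m,j}\colon\N\to[0,\infty)$ with the following properties. We have $a_{m,j+1}\leqslant a_{m,j}\leqslant a_{m+1,j}$. The support $S_m$ of $a_{m,j}$ does not depend on $j$, and $\bigcup_mS_m=\N$. For all $m,j$ there is $j^+>j$ such that $a_{m,j^+}/a_{m,j}$ vanishes at infinity on $S_m$. For $p\in\{1,\infty\}$ we put
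\[
\Lambda^p(a):=\Proj_m\ind_j\ell^p(S_m,a_{m,j}),
\]
where $\ell^p(S,v)$ carries the norm $\|xv\|_p$. If the quotients above can be chosen summable, the two spaces coincide and are PLN-spaces.

(b) A pair $(E,X)$ of PLS-spaces is \emph{standard} if $E$ is a PLN-space, or $E=\Lambda^1(a)$, or $X$ is a PLN-space. We then use spectra of the respective kind. A pair $(G,Y)$ of LS-spaces is \emph{standard} if $G$ is nuclear, or $G$ has weighted $\ell^1$-spaces as steps, or $Y$ is nuclear.
\end{definition}

Let $(G,Y)$ be a standard pair of LS-spaces. Nuclear operators factor through $\ell^1$. Hence we may choose the steps, with compact inclusions of norm at most one, in such a way that
\begin{equation}\label{factor}
\text{each }T\in L(G_{j+1},Y_i)\text{ factors on }G_j\text{ as }G_j\to\ell^1\to Y_{i+1}.
\end{equation}
Note also that replacing a cocycle $(T_j)_j\in\prod_jL(G_j,Y)$ by $(T_{j+1}|_{G_j})_j$ does not change its class. We call this a \emph{shift}.

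\begin{lemma}\label{local}
Let $(G,Y)$ be a standard pair of LS-spaces.
\begin{itemize}
\item[(a)] There is a natural isomorphism $\ExtLS^1(G,Y)\cong\Proj^1_jL(G_j,Y)$. It sends $0\to Y\to W\to G\to0$ to the class of $(s_j-s_{j+1}|_{G_j})_j$, where the operators $s_j\colon G_j\to W$ lift the inclusions.
\item[(b)] $\ExtLS^k(G,Y)=0$ for $k\geqslant2$.
\item[(c)] If all $T_j$ map into one step $Y_i$, then $(T_j)_j$ is a coboundary.
\end{itemize}
\end{lemma}

\begin{proof}
Duality is an exact anti-equivalence between LS-spaces and Fr\'echet--Schwartz spaces, and the latter are closed under extensions among Fr\'echet spaces \cite{RD}. By assumption $G'$ is nuclear or a K\"othe echelon space of order $\infty$, or $Y'$ is nuclear. In these cases the dual form of (a) and the vanishing of $\Ext^2(Y',G')$ in the category of Fr\'echet spaces are theorems of Palamodov and Vogt, see \cite[section 1]{VogtExt}. The product of $\alpha\in\ExtLS^1(N,Y)$ with the class of $0\to N\to Z\to G\to0$ is zero if and only if $\alpha$ extends to $Z$. As this involves only $\Ext^1$, we get $\ExtLS^2(G,Y)=0$. Each of the three hypotheses concerns only one of the two spaces. Thus every class of higher degree has a vanishing factor of degree two, and (b) follows.

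(c) After a shift, $T_j$ factors as $G_j\to\ell^1\to Y_{i+1}$. The first factor is compact on $G_{j-1}$, so there it is a norm limit of restrictions of finite rank operators on $G_j$. Moreover, $G'$ is weak$^*$ dense in $G_j'$ and hence dense for compact convergence. After a second shift we therefore find $S_j\in L(G,Y_{i+1})$ with $\|T_j-S_j\|\leqslant2^{-j}$ in $L(G_j,Y_{i+1})$. Then $U_j:=\sum_{l\geqslant j}(T_l-S_l)-\sum_{l<j}S_l$ is an operator on $G_j$, and $U_j-U_{j+1}=T_j$.
\end{proof}

Reductions of the following kind go back to Sieg \cite{Sieg}. We include proofs of the forms we need.

\begin{lemma}\label{reduction}
Let $E=\Proj E_m$ be a PLS-space and $Y$ an LS-space. The natural map $\colim_m\ExtLS^k(E_m,Y)\to\Ext^k(E,Y)$ is bijective for $k\leqslant1$ and surjective for all $k$.
\end{lemma}

\begin{proof}
The case $k=0$ is \ref{known}.(a). Let $0\to Y\to Z\to E\to0$ be exact, and let $Y_n$ denote the closure of $\rho_n(Y)$ in $Z_n$. Then $Y=\Proj Y_n$, so the identity of $Y$ factors through some $r\colon Y_n\to Y$. The given sequence maps to the pushout of $0\to Y_n\to Z_n\to Z_n/Y_n\to0$ along $r$, with the identity on $Y$. It is therefore the pullback of the latter along $E\to Z_n/Y_n$, and this map factors through some $E_m$. This is surjectivity for $k=1$.

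If $0\to Y\to W\to E_m\to0$ splits after pullback to $E$, then the lifting $E\to W$ factors through some $E_{m'}$. By density the sequence splits after pullback to $E_{m'}$. This is injectivity.

Finally, write a class of degree $k\geqslant2$ as $\alpha\cdot\gamma$ with $\alpha\in\Ext^1(N,Y)$ and $\gamma\in\Ext^{k-1}(E,N)$. Then $\alpha=\rho_\mu^*\bar\alpha$ with $\bar\alpha\in\ExtLS^1(N_\mu,Y)$. Thus $\alpha\cdot\gamma=\bar\alpha\cdot\rho_{\mu*}\gamma$, and induction applies to $\rho_{\mu*}\gamma$.
\end{proof}

\begin{proposition}\label{milnor}
Let $E$ and $X$ be PLS-spaces, $X$ ultrabornological. For $k\geqslant1$ there is an exact sequence
\[
0\to\Proj^1\Ext^{k-1}(E,X_n)\to\Ext^k(E,X)\to\Proj\Ext^k(E,X_n)\to0 .
\]
\end{proposition}

\begin{proof}
Put $P:=\prod_nX_n$. By \ref{known}.(c) the sequence $0\to X\to P\xrightarrow{\Psi}P\to0$ is exact. In view of its long exact sequence it suffices to show that
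\[
\theta\colon\Ext^k(E,P)\to\textstyle\prod_n\Ext^k(E,X_n)
\]
is bijective. This is clear for $k=0$. Assume it in degree $k-1$ for all $E$.

Every Yoneda class of positive degree is annihilated by pullback along an admissible epimorphism onto $E$. The same is true for countably many classes at once. Indeed, a countable product of admissible epimorphisms $Z_n\to E$ is admissible, and we may pull it back along the diagonal $E\to E^{\N}$. Hence every element on either side of $\theta$ has the form $\delta\eta$, where $\delta$ is the connecting map of some exact sequence $0\to N\to Z\to E\to0$ and $\eta$ has degree $k-1$. Surjectivity follows from the induction hypothesis for $N$. If $\theta\delta\eta=0$, then $\theta\eta$ extends to $Z$. By the induction hypothesis for $Z$ and $N$ the class $\eta$ extends to $Z$, whence $\delta\eta=0$.
\end{proof}

\section{Main Results}

We begin with the observation on which the rest of the article depends.

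\begin{proposition}\label{ML}
If $(E,X)$ is standard and $X$ is ultrabornological, then the spectrum $(\Ext^1(E,X_n))_n$ is Mittag-Leffler.
\end{proposition}

\begin{proof}
Fix $n$, take $n^*$ and $i^*$ as in \eqref{retakh}, and let $n''\geqslant n^*$. We show that the range of $\Ext^1(E,X_{n^*})$ in $\Ext^1(E,X_n)$ is contained in that of $\Ext^1(E,X_{n''})$.

By \ref{reduction} and \ref{local}.(a), a class in $\Ext^1(E,X_{n^*})$ is represented by a cocycle $T_j\in L(G_j,X_{n^*})$, where $G=E_m$ for some $m$. By \eqref{factor} we may assume after a shift that $T_j=v_ju_j$ with $u_j\colon G_j\to\ell^1$ and $v_j\colon\ell^1\to X_{n^*}$. For fixed $j$, the images of the unit vectors $e_\nu$ under $v_j$ are bounded in one step of $X_{n^*}$. Hence \eqref{retakh} provides bounded sequences $(x'_\nu)$ in $X_{n,i^*}$ and $(x''_\nu)$ in a step of $X_{n''}$ with $\rho v_je_\nu=x'_\nu+\rho x''_\nu$. They define operators $v_j'\colon\ell^1\to X_{n,i^*}$ and $v_j''\colon\ell^1\to X_{n''}$ such that
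\[
\rho\,T_j=v_j'u_j+\rho\,v_j''u_j .
\]
Since $i^*$ does not depend on $j$, the cocycle $(v_j'u_j)_j$ is a coboundary by \ref{local}.(c). So the class of $(\rho T_j)_j$ is the image of the class of $(v_j''u_j)_j$.
\end{proof}

\begin{theorem}\label{main}
Let $(E,X)$ be a standard pair of PLS-spaces, and let $X$ be ultrabornological.
\begin{itemize}
\item[(a)] $\Ext^k(E,X)=0$ for all $k\geqslant2$.
\item[(b)] $\Ext^1(E,X)=0$ if and only if the spectrum $(\Ext^1(E,X_n))_n$ is null and $\Proj^1L(E,X_n)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
By \ref{local}.(b) and \ref{reduction} we have $\Ext^k(E,X_n)=0$ for $k\geqslant2$, and \ref{ML} gives $\Proj^1\Ext^1(E,X_n)=0$. Thus (a) follows from \ref{milnor}. For $k=1$ the same sequence shows that $\Ext^1(E,X)$ vanishes if and only if $\Proj^1L(E,X_n)$ and $\Proj\Ext^1(E,X_n)$ do. By \ref{ML} the latter vanishes if and only if its spectrum is null.
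\end{proof}

\begin{corollary}\label{inherit}
Let $E$ and $X$ be PLS-spaces, one of them a PLN-space, with $X$ ultrabornological and $\Ext^1(E,X)=0$. Then $\Ext^1(F,Q)=0$ for every closed subspace $F$ of $E$ and every complete Hausdorff quotient $Q$ of $X$.
\end{corollary}

\begin{proof}
Let $Q=X/K$, and let $K_n$ be the closure of $\rho_n(K)$ in $X_n$. By \ref{known}.(b), $Q$ is a dense subspace of $\Proj X_n/K_n$, and being complete it is the whole space. Since $\Proj^1X_n=0$, the six-term sequence of $\Proj$ yields $\Proj^1K_n=0$. So $K$ is ultrabornological and $\Ext^2(E,K)=0$ by \ref{main}.(a). Consequently $\Ext^1(E,X)\to\Ext^1(E,Q)$ is onto. As $Q$ is again ultrabornological, and a PLN-space if $X$ is one, we may now assume $Q=X$.

The quotient $E/F$ need not be complete, so we argue with the steps. Let $F_m$ be the closure of $\rho_m(F)$ in $E_m$, and put $G:=\Proj E_m/F_m$. The pair $(G,X)$ is standard. Take the long exact sequences of $0\to F_m\to E_m\to E_m/F_m\to0$ and pass to the colimit over $m$. By \ref{local}.(b) and \ref{reduction} we obtain an exact sequence of spectra
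\[
L(E,X_n)\to L(F,X_n)\to\Ext^1(G,X_n)\xrightarrow{\ \tau_n\ }\Ext^1(E,X_n)\to\Ext^1(F,X_n)\to0 .
\]
The fourth spectrum is null by \ref{main}.(b). Hence so are the fifth one and $(\operatorname{ran}\tau_n)_n$. It follows that $\Proj^1\ker\tau_n$ embeds into $\Proj^1\Ext^1(G,X_n)$, which is zero by \ref{ML}. Together with $\Proj^1L(E,X_n)=0$, right exactness gives $\Proj^1L(F,X_n)=0$. Now \ref{main}.(b) applies to $(F,X)$.
\end{proof}

We turn to the splitting problem for K\"othe spaces. Let $a$ and $b$ be K\"othe PLS-matrices with supports $S_m$ and $T_n$. For $s\in\N$ and $t\in T_n$ we put
\[
w^{n,i}_{m,j}(s,t):=\frac{a_{m,j}(s)}{b_{n,i}(t)} .
\]
This quantity increases with $m$ and $i$ and decreases with $n$ and $j$. It is positive exactly for $s\in S_m$.

\begin{theorem}\label{koethe}
Let $E=\Lambda^1(a)$ and $X=\Lambda^\infty(b)$ be ultrabornological. Then $\Ext^1(E,X)=0$ if and only if the following two conditions hold, the inequalities being required on $\N\times T_n$.
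\begin{itemize}
\item[(L)] $\forall\,n\ \exists\,n'\geqslant n\ \forall\,m\ \exists\,m'\geqslant m\ \forall\,j\ \exists\,i,j'\ \forall\,k,i'\ \exists\,i'',C\colon$
\[
w^{n',i'}_{m,j'}\leqslant C\max\bigl(w^{n,i}_{m',j},\,w^{n,i''}_{m',k}\bigr).
\]
\item[(G)] $\forall\,n\ \exists\,m_0\ \forall\,j\ \exists\,i,\,n'\geqslant n\ \forall\,n''\geqslant n,\,m,\,i'\ \exists\,m'\geqslant m\ \forall\,k\ \exists\,k',i'',C\colon$
\[
w^{n',i'}_{m,k'}\leqslant C\max\bigl(w^{n,i}_{m_0,j},\,w^{n'',i''}_{m',k}\bigr).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $M(m,j;n)$ be the space of all $y\in\K^{\N\times\N}$ such that $|y|\leqslant Cw^{n,i}_{m,j}$ on $\N\times T_n$ for some $i$ and $C$. Put
\[
M(m;n):=\textstyle\bigcap_jM(m,j;n),\qquad M(n):=\bigcup_mM(m;n).
\]
These spaces are solid, increase with $m$ and decrease with $j$ and $n$. Restriction to $\N\times T_n$ maps them onto the spaces of matrices of $L(E_{m,j},X_n)$, $L(E_m,X_n)$ and $L(E,X_n)$. By \ref{local}.(a) and \ref{reduction}, the two conditions in \ref{main}.(b) therefore read as follows.
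\begin{itemize}
\item[(L$'$)] For each $n$ there is $n'\geqslant n$ such that for every $m$ and all $y_l\in M(m,l;n')$, $l\in\N$, there are $m'\geqslant m$ and a matrix $u$ with $u-\sum_{l<j}y_l\in M(m',j;n)$ for all $j$.
\item[(G$'$)] For all $y_l\in M(l)$, $l\in\N$, there is a matrix $u$ with $u-\sum_{l<n}y_l\in M(n)$ for all $n$.
\end{itemize}
For (G$'$), observe that if $u_n-\rho u_{n+1}=y_n$, then the matrices $u_n+\sum_{l<n}y_l$ on $\N\times T_n$ extend each other. We show that (L) is equivalent to (L$'$) and (G) to (G$'$).

Let $j^+$ belong to $(m,j)$ and $i^+$ to $(n,i)$ as in \ref{def}.(a). Then for every $\epsilon>0$
\begin{equation}\label{absorb}
w^{n,i}_{m,j^+}\leqslant\epsilon\,w^{n,i^+}_{m,j}\quad\text{on }\N\times T_n\text{ outside a finite set.}
\end{equation}
Changing finitely many entries in $S_m\times\N$ does not affect membership in $M(m',k;n)$ for $m'\geqslant m$.

\medskip
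\noindent Claim A. (L) implies (L$'$).

\smallskip
Take $n,n',m,m'$ as in (L). Given $j$, apply (L) to $j^+$, and put $i(j):=i^+$ and $l(j):=\max(j,j')$. Let $y_l\in M(m,l;n')$ be given. For $l\geqslant l(j)$ let $D_{l,j}$ be the set of points of $\N\times T_n$ at which
\[
|y_l|>2^{-l}w^{n,i(j)}_{m',j}.
\]
For every $k$, condition (L) gives $|y_l|\leqslant C\max(w^{n,i}_{m',j^+},w^{n,i''}_{m',k})$ with suitable $i''$ and $C$. By \eqref{absorb} we have $|y_l|\leqslant Cw^{n,i''}_{m',k}$ at all but finitely many points of $D_{l,j}$. Hence $y_l\one_{D_{l,j}}\in M(m';n)$.

Let $D_l$ be the union of the finitely many $D_{l,j}$ with $l(j)\leqslant l$, and put $g_l:=y_l\one_{D_l}$ and $h_l:=y_l-g_l$. Then $g_l\in M(m';n)$, and $|h_l|\leqslant2^{-l}w^{n,i(j)}_{m',j}$ on $\N\times T_n$ for $l\geqslant l(j)$. Thus $u:=\sum_lh_l$ converges on $\N\times T_n$, and there
\[
u-\sum_{l<j}y_l=\sum_{l\geqslant l(j)}h_l+\sum_{j\leqslant l<l(j)}h_l-\sum_{l<j}g_l .
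\]
All three sums belong to $M(m',j;n)$, the second because $|h_l|\leqslant|y_l|$. This proves Claim A.

\medskip
\noindent Claim B. (L$'$) implies (L).

\smallskip
Assume that (L) fails for some $n$, and take $n'$ from (L$'$). There is $m$, and for each $m'\geqslant m$ there is $j=j(m')$, such that the rest of (L) fails. Choose an injective map $(m',i)\mapsto l(m',i)\geqslant j(m')$. For each pair $(m',i)$ we use the failure with $j'=l:=l(m',i)$. We get $k$ and $i'$, where we may enlarge $k$ to have $k>l$, and points $p_r\in\N\times T_n$ with
\begin{equation}\label{failL}
w^{n',i'}_{m,l}(p_r)>r\max\bigl(w^{n,i}_{m',j},\,w^{n,r}_{m',k}\bigr)(p_r),\qquad r\in\N .
\end{equation}
These points lie in $S_m\times T_n$, where $w^{n,r}_{m',k}\geqslant w^{n,1}_{m',k}>0$. So no point occurs for infinitely many $r$. We have countably many such sequences. Passing to subsequences, we may assume that all points of all sequences are distinct. Let $y_l$ equal $w^{n',i'}_{m,l}$ at the points of the sequence belonging to $l$, and zero elsewhere. For the remaining $l$ put $y_l:=0$. Then $y_l\in M(m,l;n')$.

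Take $m'$ and $u$ from (L$'$), and let $j=j(m')$. For some $i$ and $C$ we have $|u-\sum_{\lambda<j}y_\lambda|\leqslant Cw^{n,i}_{m',j}$. Consider the sequence $(p_r)$ of the pair $(m',i)$, with its indices $l$ and $k$. All $y_\lambda$ with $\lambda\neq l$ vanish on it, and $j\leqslant l<k$. Thus \eqref{failL} gives $u(p_r)/y_l(p_r)\to0$. On the other hand, $u-\sum_{\lambda<k}y_\lambda\in M(m',k;n)$ and \eqref{failL} give $(u-y_l)(p_r)/y_l(p_r)\to0$. This contradiction proves Claim B.

\medskip
\noindent Claim C. (G) implies (G$'$).

\smallskip
We first evaluate \eqref{retakh} on unit vectors. For $X$ this yields
\begin{equation}\label{ubX}
\forall\,n''\geqslant n,\ i'\ \exists\,i'',C\colon\quad\frac1{b_{n^*,i'}}\leqslant C\max\Bigl(\frac1{b_{n,i^*}},\frac1{b_{n'',i''}}\Bigr)\quad\text{on }T_n .
\end{equation}
For $E$ we get, for each $m$, indices $m^*$ and $j^*=j^*(m)$ such that for all $m'\geqslant m$ and $j$ there are $k$ and $C$ with $\min(a_{m,j^*},a_{m',k})\leqslant Ca_{m^*,j}$. Consequently
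\begin{equation}\label{ubE}
M(n)\cap M(m,j^*;n)\subseteq M(m^*;n).
\end{equation}

Given $n$, take $m_0=m_0(n)$ from (G). Given $j$, apply (G) to $j^+$ to obtain $i$ and $n'$. Put $i(n,j):=i^+$ and $l(n,j):=\max(j,(n')^*)$. Let $y_l\in M(l)$ be given. For $l\geqslant l(n,j)$ let $D_{l,n,j}$ be the set of points of $\N\times T_n$ at which
\[
|y_l|>2^{-l}w^{n,i(n,j)}_{m_0,j}.
\]
We show that $y_l\one_{D_{l,n,j}}\in M(n'')$ for every $n''\geqslant n'$. Choose $m$ with $y_l\in M(m;l)$. Let $m'$ be given by (G) for $n''$, $m$ and $i':=i^*(n')$. For arbitrary $k$ take $k'$ from (G); we may assume $k'\geqslant k$. Using first $y_l\in M(m,k';(n')^*)$, then \eqref{ubX} for $n'$, and then (G), we obtain on $\N\times T_n$
\[
|y_l|\leqslant C_1w^{(n')^*,i_1}_{m,k'}\leqslant C_2\max\bigl(w^{n',i'}_{m,k'},\,w^{n'',i_2}_{m,k'}\bigr)\leqslant C_3\max\bigl(w^{n,i}_{m_0,j^+},\,w^{n'',i_3}_{m',k}\bigr)
\]
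with suitable indices and constants. By \eqref{absorb}, $|y_l|\leqslant C_3w^{n'',i_3}_{m',k}$ at all but finitely many points of $D_{l,n,j}$. Since $m'$ does not depend on $k$, we get $y_l\one_{D_{l,n,j}}\in M(m';n'')$, as asserted.

Let $D_l$ be the union of the finitely many $D_{l,n,j}$ with $l(n,j)\leqslant l$, and put $g_l:=y_l\one_{D_l}$ and $h_l:=y_l-g_l$. Then $g_l$ belongs to every $M(n)$, and
\begin{equation}\label{small}
|h_l|\leqslant2^{-l}w^{n,i(n,j)}_{m_0(n),j}\quad\text{on }\N\times T_n\text{ for }l\geqslant l(n,j).
\end{equation}
Hence $u:=\sum_lh_l$ converges pointwise, and $u-\sum_{l<n}y_l=\sum_{l\geqslant n}h_l-\sum_{l<n}g_l$. It remains to see that $\sum_{l\geqslant n}h_l\in M(n)$.

Each single term is in $M(n)$, because $|h_l|\leqslant|y_l|$. Put $m_0:=m_0(n)$ and $l_0:=l(n,j^*(m_0))$. For $l\geqslant l_0$, \eqref{small} and \eqref{ubE} give $h_l\in M(m_0^*;n)$. For each $j$, the part of the series with $l\geqslant\max(l_0,l(n,j))$ lies in $M(m_0,j;n)$ by \eqref{small}. Thus $\sum_{l\geqslant l_0}h_l\in M(m_0^*,j;n)$ for every $j$, which proves Claim C.

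\medskip
\noindent Claim D. (G$'$) implies (G).

\smallskip
Assume that (G) fails for some $n$. For each $m_0$ there is $j=j(m_0)$ such that the rest of (G) fails. Choose an injective map $(m_0,i)\mapsto l(m_0,i)\geqslant n$. For each pair $(m_0,i)$ we use the failure with $n'=l:=l(m_0,i)$. We get $n''$, $m$ and $i'$, where we may enlarge $n''$ to have $n''>l$. For each $m'\geqslant m$ we get $k$ and points $p_{m',r}\in S_m\times T_n$ with
\begin{equation}\label{failG}
w^{l,i'}_{m,r}(p_{m',r})>r\max\bigl(w^{n,i}_{m_0,j},\,w^{n'',r}_{m',k}\bigr)(p_{m',r}),\qquad r\geqslant m'.
\end{equation}
As $w^{l,i'}_{m,r}\leqslant w^{l,i'}_{m,1}$ and $w^{n'',r}_{m',k}\geqslant w^{n'',1}_{m',k}>0$ at these points, none of them occurs for infinitely many $r$. After passing to subsequences in $r$, all points are distinct, for all $m_0$, $i$, $m'$ and $r$. Let $y_l$ take the value $w^{l,i'}_{m,r}(p_{m',r})$ at the points $p_{m',r}$ belonging to $l$, and zero elsewhere. For the remaining $l$ put $y_l:=0$. For every $\kappa$ we have $|y_l|\leqslant w^{l,i'}_{m,\kappa}$ except at the finitely many points with $m'\leqslant r<\kappa$. Hence $y_l\in M(m;l)$.

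Take $u$ from (G$'$). Since $y_l=0$ for $l<n$, we have $u\in M(m_0;n)$ for some $m_0$. So $|u|\leqslant Cw^{n,i}_{m_0,j(m_0)}$ for some $i$ and $C$. Let $l$, $n''$ and $m$ belong to this pair $(m_0,i)$, and choose $m'\geqslant m$ with $u-\sum_{\lambda<n''}y_\lambda\in M(m';n'')$. By \eqref{failG}, both $u/y_l$ and $(u-y_l)/y_l$ tend to zero along $(p_{m',r})_r$. This contradiction proves Claim D and the theorem.
\end{proof}

\begin{rem}
(a) If the matrices do not depend on $j$ and $i$ up to equivalence of the spectra, we are in the Fr\'echet case. Then (L) is automatic and (G) becomes the condition of Krone, Vogt \cite{KroneVogt}. If they do not depend on $m$ and $n$, then (G) is automatic and (L) is the dual condition.

(b) Ultrabornologicity of $E$ entered only through \eqref{ubE}. Thus (L) and (G) are necessary for every $E=\Lambda^1(a)$, but we do not assert sufficiency in this generality. The sufficient condition in \cite{DN} does not require $E$ to be ultrabornological.
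\end{rem}

\section{Applications and Examples}\label{examples}

We denote by $s$ the space of rapidly decreasing sequences and by $\varphi$ the LN-space of finite sequences. For the isomorphisms $\mathcal{D}[\alpha,\beta]\cong s\cong\mathcal{S}(\mathbb{R})$ and $\mathcal{D}'(\Omega)\cong(s')^{\N}$ we refer to Vogt \cite{VogtSeq}.

\begin{example}\label{classical}
By \ref{main}.(a), the spaces $\mathcal{A}(\Omega)$, $\mathcal{D}'(\Omega)$ and $\mathcal{O}_M$ satisfy $\Ext^k(E,\,\cdot\,)=0$ for every PLS-space $E$ and every $k\geqslant2$. Hence if $F\subseteq E$ is closed and $E/F$ is complete, every extension of $F$ by one of these spaces is the restriction of an extension of $E$.

For $E=\mathcal{D}'(\Omega)$ and $X\in\{\mathcal{D}'(\Omega),s'\}$ the conditions of \ref{koethe} are checked at once. Here $w^{n,i}_{m,j}=e^{i\tau-j\sigma}$ on $S_m\times T_n$, where $\sigma$ and $\tau$ are the coordinates within the factors $s'$. Condition (G) holds with $n'=n$, $m'=m$, $k'=k$ and $i''=i'$. Condition (L) holds with $n'=n$, $m'=m$, $i=1$, $j'=j+1$ and $i''=(k+1)i'$, as one sees by distinguishing $\sigma\geqslant i'\tau$ and $\sigma<i'\tau$. Now \ref{inherit} and \ref{main} give the theorems of Wengenroth and Sieg on subspaces and quotients of $\mathcal{D}'(\Omega)$.
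\end{example}

Doma\'nski, Vogt \cite{DV2} showed that exact complexes of spaces of distributions split in positive degrees. This is an instance of a general fact.

\begin{proposition}
Let $Y^0\to Y^1\to Y^2\to\cdots$ be an exact complex of ultrabornological PLN-spaces whose differentials $d^p$ are open onto their ranges. If $p\geqslant1$ and $\Ext^1(Y^{p+1},Y^{p-1})=0$, then $\ker d^p$ is complemented in $Y^p$.
\end{proposition}

\begin{proof}
In the exact sequence $0\to\ker d^p\to Y^p\to\ker d^{p+1}\to0$ the first space is a complete quotient of $Y^{p-1}$ and the last is a closed subspace of $Y^{p+1}$. So \ref{inherit} applies.
\end{proof}

The next two examples show that the hypotheses of our theorems cannot simply be omitted.

\begin{example}
There is a PLN-space $X$ with $\Ext^2(X,X)\neq0$.

Let $\Lambda$ be the LN-space with the matrix $a_{m,j}(\sigma)=e^{\sigma/j}$. For the pair $(\Lambda,\Lambda)$, condition (L) fails with $j=1$: given $i$ and $j'$, take $k=2j'$, $i'=16ij'$ and the points $(r,4ir)$. So there is an exact sequence $0\to\Lambda\to W\to\Lambda\to0$ of LS-spaces with class $c\neq0$. The operator $\iota\colon\Lambda\to\Lambda$, $\iota x=(e^{-\sigma}x_\sigma)_\sigma$, is injective, has dense range and maps into the first step. By \ref{local}.(a) and (c), both $\iota^*$ and $\iota_*$ annihilate $\Ext^1(\Lambda,\Lambda)$. Let $\lambda\colon\varphi\to W$ be a linear lifting of $\varphi\subseteq\Lambda$.

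We use a construction of Moscatelli type. For an injective operator $A\to B$ with dense range between LS-spaces put
\[
\Sigma(A\to B):=\Proj_n\Bigl(\bigoplus_{k<n}A\oplus\bigoplus_{k\geqslant n}B\Bigr).
\]
The spectrum is reduced and the underlying vector space is $\bigoplus_kA$. By \ref{known}.(b), $\Sigma$ thus turns exact sequences of such arrows into exact sequences of PLS-spaces. Put $X:=\Sigma(\iota)$, $N:=\Sigma(\varphi\subseteq\Lambda)$ and
\begin{align*}
Y&:=\Sigma\bigl(\Lambda\oplus\varphi\to W,\ (x,p)\mapsto\iota x+\lambda p\bigr),\\
Z&:=\Sigma\bigl(\Lambda\oplus\varphi\to\Lambda\oplus\Lambda,\ (x,p)\mapsto(x+p,\iota x)\bigr).
\end{align*}
We obtain exact sequences $0\to X\to Y\to N\to0$ and $0\to N\to Z\to X\to0$. In the second one $\Lambda$ is embedded as the first summand of $\Lambda\oplus\Lambda$. Assume that their Yoneda product is zero. Then the class of the first sequence extends to some $\gamma\in\Ext^1(Z,X)$.

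By \ref{reduction}, $\rho_{1*}\gamma$ is the pullback of some $\bar\gamma\in\ExtLS^1(Z_m,X_1)$. If $m$ is large, the restriction of $\bar\gamma$ to $N_m$ is the pullback of $0\to X_1\to Y_1\to N_1\to0$. Restrict $\bar\gamma$ to the $m$-th summand $\Lambda\oplus\Lambda$ of $Z_m$ and push out along the $m$-th coordinate $\pi\colon X_1\to\Lambda$. The result is a pair $(c,c')$ of classes in $\Ext^1(\Lambda,\Lambda)$ whose first entry is our class $c$. Let $\kappa\colon\Lambda\to Z$ send $x$ to the element $(x,0)$ of the $m$-th summand. Then
\[
\kappa^*(\pi\rho_1)_*\gamma=c+\iota^*c'=c .
\]
But $\pi\rho_1$ is the $m$-th coordinate $X\to\Lambda$ followed by $\iota$, so the left hand side is zero. This contradicts $c\neq0$.
\end{example}

\begin{example}
Let $F_n$ be the space of all $f\in\mathcal{S}(\mathbb{R})$ which are flat at every integer $k$ with $|k|\geqslant n$. Then $F_n\cong\mathcal{D}[-n,n]\times s(\mathcal{D}[0,1])\cong s$. The duals $X_n:=F_n'$ form a spectrum with surjective linking maps. So $X:=\Proj X_n$ is an ultrabornological PLN-space, and $P:=\prod_nX_n\cong\mathcal{D}'(\Omega)$. We claim that $0\to X\to P\xrightarrow{\Psi}P\to0$ does not split.

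Otherwise there are $u_n\in L(P,X_n)$ such that $u_n-\rho u_{n+1}$ is the $n$-th projection. By \ref{known}.(a), $u_1$ vanishes on some factor $X_l$. Summing the first $l$ equations gives $\rho\,(\mathrm{id}+\rho u_{l+1})=0$ as a map $X_l\to X_1$. Hence the transpose $T\colon F_{l+1}\to F_l$ of $-u_{l+1}|_{X_l}$ is the identity on $F_1$. For $f\in\mathcal{D}[l-\frac12,l+\frac12]$, the function $f-Tf$ has the same Taylor series at $l$ as $f$, and it is zero if $f$ is flat at $l$. By Borel's theorem and the open mapping theorem this induces an injective operator $\K^{\N}\to\mathcal{S}(\mathbb{R})$. That is impossible, since $\mathcal{S}(\mathbb{R})$ has a continuous norm.

Thus $\Ext^1(\mathcal{D}'(\Omega),X)\neq0$, whereas $\Ext^1(\mathcal{D}'(\Omega),\mathcal{S}'(\mathbb{R}))=0$ by \ref{classical}. For general spaces, conditions like (L) and (G) are formulated as inequalities between the norms of elements of $E$ and the dual norms of $y$, required for all $y\in X_n'$. Here every $X_n'=F_n$ is a subspace of $\mathcal{S}(\mathbb{R})$ with the induced norms. Any such condition which holds for $(\mathcal{D}'(\Omega),\mathcal{S}'(\mathbb{R}))$ therefore holds for $(\mathcal{D}'(\Omega),X)$. Hence no condition of this form characterizes splitting for all pairs of ultrabornological PLN-spaces.
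\end{example}

Although every ultrabornological PLN-space has injective dimension at most one in the sense of \ref{main}.(a), this cannot be explained by injective resolutions. The following answers the question in \cite[section 3]{LW}, both for injective and for quasi-injective objects, since the latter are injective for the maximal exact structure.

\begin{proposition}
The space $\varphi$ is not a topological subspace of any PLS-space which is injective for the maximal exact structure.
\end{proposition}

\begin{proof}
Assume that $\varphi\subseteq I$ with $I$ injective. If every $\rho_n(\varphi)$ were contained in a step of $I_n$, the topology of $\varphi$ would be coarser than a metrizable locally convex one. This is false, so we can fix $n$ such that $\rho_n(\varphi)$ lies in no step of $Y:=I_n$. Let $B_1\subseteq B_2\subseteq\cdots$ be compact absolutely convex sets such that each bounded subset of $Y$ lies in one of them. Choose $y_l\in\rho_n(\varphi)$ outside the span of $B_l$. As $B_l$ is closed and $B_r$ is bounded, there are $\delta_{l,r}\in(0,1]$ with
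\begin{equation}\label{last}
y_l\notin(lr)^{2l}B_l+\delta_{l,r}B_r .
\end{equation}
Put $a_j(l,r):=(lr)^{-2j}$ for $j\leqslant l$ and $a_j(l,r):=\delta_{l,r}(lr)^{-2j}$ for $j>l$. Then $G:=\ind_j\ell^1(\N\times\N,a_j)$ is an LN-space. Define rank one operators $T_l\in L(G_l,Y)$ by $T_le_{l,r}:=a_l(l,r)y_l$ and $T_le_{l',r}:=0$ for $l'\neq l$.

The class of $(T_l)_l$ lies in the range of $\Ext^1(G,\varphi)\to\Ext^1(G,Y)$, and this map factors through $\Ext^1(G,I)=0$. So there is $U\in L(G_1,Y)$ such that $U-\sum_{k\leqslant l}T_k$ extends continuously to $G_{l+1}$ for every $l$. Choose $l$ such that $U$ maps the unit ball of $G_1$ into $B_l$. For large $r$ we then have
\[
Ue_{l,r}\in a_1(l,r)B_l\quad\text{and}\quad Ue_{l,r}-a_l(l,r)y_l\in a_{l+1}(l,r)B_r .
\]
Subtracting and dividing by $a_l(l,r)$ contradicts \eqref{last}.
\end{proof}

\end{document}
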